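\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Mt}{\mathcal M_{\mathrm{tem}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\cS}{\mathrm{cSBM}}
\newcommand{\dS}{\mathrm{dSBM}}
\newcommand{\mg}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\rho}{\varrho}

\begin{document}

\begin{center}
{\Large\bf Infinite rate symbiotic branching for all correlations:}\\[1mm]
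{\Large\bf scaling limit, continuity and jumps}\\[5mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
In the symbiotic branching model two migrating populations branch where they meet, driven by noises with correlation $\rho$. For $\rho<0$, Hammer and Ortgiese proved that the infinite rate model on $\Z$ has a diffusive scaling limit in the Meyer--Zheng topology. We construct the continuum model for every $\rho\in(-1,1)$ and prove convergence in the Skorokhod topology. The limit changes its nature at the mutually catalytic case: it is continuous for $\rho\le0$, while for $\rho>0$ all branching takes place at a dense set of jump times. As an application, we show that initially ordered types meet in a single point at all positive times simultaneously, and that this point moves continuously.
\par\medskip
\noindent\footnotesize\emph{2020 Mathematics Subject Classification}: Primary 60K35, Secondary 60J80, 60H15, 60F17.
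\end{abstract}

\noindent{\slshape\bfseries Keywords.} Symbiotic branching, mutually catalytic branching, scaling limit, self-duality, Skorokhod topology, interface.

\section{Introduction}

\subsection{The model and its infinite rate limits}

The symbiotic branching model of Etheridge and Fleischmann \cite{EF04} consists of two migrating populations, each of which branches at a rate proportional to the local density of the other. On the real line the densities are nonnegative solutions of
\begin{equation}\label{spde}
\cS(\rho,\gamma):\qquad
\partial_tu=\tfrac12\Delta u+\sqrt{\gamma uv}\,\dot W^1,\qquad
\partial_tv=\tfrac12\Delta v+\sqrt{\gamma uv}\,\dot W^2 ,
\end{equation}
where $\gamma>0$ and the space-time white noises have correlation $\rho$. The lattice model $\dS(\rho,\gamma)$ is the same system on $\Z$, with $\Delta f(k)=f(k+1)+f(k-1)-2f(k)$ and an independent pair of $\rho$-correlated Brownian motions at each site. The case $\rho=0$ is the mutually catalytic model of Dawson and Perkins \cite{DP98}, and $\rho=-1$ contains the stepping stone model.

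Viewing \eqref{spde} on diffusive scales multiplies $\gamma$ by the scale factor. Large-scale questions, such as the motion of the interface between the types, therefore lead to the limit $\gamma\to\infty$. On the lattice this limit was constructed by Klenke and Mytnik for $\rho=0$ and by D\"oring and Mytnik in general. Call a lattice configuration \emph{separated} if $u(k)v(k)=0$ for all $k$. Spaces and topologies are described in the appendix.

\begin{thm}[\cite{KM12,DM12}; see also {\cite[Thm.~1.1]{DM13}}]\label{thm:lattice}
Let $\rho\in(-1,1)$ and $\lambda>0$, and give configurations the norm $\sum_k(|u(k)|+|v(k)|)/\cosh(\lambda k)$. For a separated initial state of finite norm, $\dS(\rho,\gamma)$ converges in law as $\gamma\to\infty$, in the Meyer--Zheng topology. The limit $\dS(\rho,\infty)$ is a c\`adl\`ag strong Markov process which is separated at all times.
\end{thm}

On the line, Tribe \cite{T95} treated the stepping stone model, and Hammer, Ortgiese and V\"ollering \cite{HOV18} the general case $\rho=-1$. For $\rho\in(-1,0)$, Blath, Hammer and Ortgiese \cite{BHO16} proved that $\cS(\rho,\gamma)$ converges in the Meyer--Zheng topology to a process $\cS(\rho,\infty)$. The two infinite rate models are related by the following result, which is our starting point.

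\begin{thm}[Hammer and Ortgiese \cite{HO15}]\label{thm:HO}
Let $\rho\in(-1,0)$. Under diffusive rescaling, $\dS(\rho,\infty)$ converges to $\cS(\rho,\infty)$ in the Meyer--Zheng topology. If the initial measures are mutually singular, not both zero, and one lies to the left of the other, then at each fixed time $t>0$ the interface is almost surely a single point.
\end{thm}

This leaves three questions; see also the survey \cite{BO21}. First, the proofs need second moments which are bounded in $\gamma$, and these are unavailable for $\rho\ge0$. Klenke and Mytnik \cite{KM20} list even the construction of the continuum limit for $\rho\ge0$ as an open problem. Second, the Meyer--Zheng topology is only convergence in measure in the time variable. For $\rho>-1$, convergence of the finite rate model in the Skorokhod topology, and continuity of the limit, were obtained in \cite{BHO16} for $\rho<-1/\sqrt2$ and complementary Heaviside initial conditions. Third, Theorem~\ref{thm:HO} does not exclude exceptional times at which a gap opens between the types. We answer all three questions for every $\rho\in(-1,1)$.

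\section{Main results}

Let $\omega(x)=1/\cosh x$. For $\xi=(\mu,\nu)\in\Mt^2$ and $r>0$, we measure the overlap of the types at scale $r$ by
\[
H^r(\xi)=\iint e^{-|x-y|/r}\,\omega(x)\omega(y)\,\mu(dx)\,\nu(dy).
\]
As $r\downarrow0$, this decreases to zero if and only if $\xi$ has no \emph{common atom}, that is, no point is an atom of both $\mu$ and $\nu$. Our martingale problem contains a clock $T$, which allows a positive amount of branching to take no time.

\begin{defn}[Martingale problem $\MP^\rho_\xi$]
A solution is a continuous adapted process $(\hat\mu_a,\hat\nu_a,\Lambda_a,T_a)_{a\ge0}$ in $\Mt^3\times[0,\infty)$, started at $(\xi,0,0)$, such that $\Lambda$ and $T$ are nondecreasing, $T_a\to\infty$, and the following hold with $\hat X=(\hat\mu,\hat\nu)$.
\begin{enumerate}
\item[(i)] For all test functions $f,g\in\cD$, the process
\[
M_a(f)=\ip{\hat\mu_a-\hat\mu_0}{f}-\frac12\int_0^a\ip{\hat\mu_b}{f''}\,dT_b
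\]
and its analogue $N_a(f)$ for $\hat\nu$ are local martingales, with
\[
[M(f),M(g)]=[N(f),N(g)]=\ip{\Lambda}{fg},\qquad [M(f),N(g)]=\rho\ip{\Lambda}{fg}.
\]
\item[(ii)] \emph{Separation of types.} Almost surely, $\lim_{r\downarrow0}r^{-1}\int_0^aH^r(\hat X_b)\,dT_b=0$ for all $a$.
\end{enumerate}
The process in real time is $X_t=(\mu_t,\nu_t):=\hat X_{\sigma_t}$, where $\sigma_t=\inf\{a:T_a>t\}$.
\end{defn}

\begin{thm}\label{thm:MP}
Let $\rho\in(-1,1)$ and $\xi\in\Mt^2$. Then $\MP_\xi^\rho$ has a solution, and the law of $X$ is the same for all solutions. The process $X$ is c\`adl\`ag and strong Markov, and $X_0=\xi$ if $\xi$ has no common atom.
\end{thm}

We call this process $\cS(\rho,\infty)_\xi$. For $n\in\N$ and $\gamma\in(0,\infty]$, the \emph{$(n,\gamma)$-system} is the pair of measures
\[
\Big(\frac1n\sum_k u_{n^2t}(k)\,\delta_{k/n},\ \frac1n\sum_k v_{n^2t}(k)\,\delta_{k/n}\Big),\qquad t\ge0,
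\]
where $(u,v)$ is a $\dS(\rho,\gamma/n)$ with tempered initial state, assumed separated if $\gamma=\infty$. For $\gamma<\infty$, the \emph{$(\infty,\gamma)$-system} is $\cS(\rho,\gamma)$, started from tempered functions and regarded as a pair of measures. The following is our main result.

\begin{thm}\label{thm:conv}
Let $\rho\in(-1,1)$ and $\xi\in\Mt^2$, and let $X$ be $\cS(\rho,\infty)_\xi$.
\begin{enumerate}
\item[a)] Let $X^n$ be $(n,\infty)$-systems whose initial states converge to $\xi$. Then $X^n$ converges in law to $X$ in $D_{[t_0,\infty)}(\Mt^2)$ with the Skorokhod topology, for every $t_0>0$. If $\xi$ has no common atom, this also holds for $t_0=0$.
\item[b)] Let $X^j$ be $(n_j,\gamma_j)$-systems whose initial states converge to $\xi$, where $\gamma_j<\infty$, $\gamma_j\to\infty$ and $n_j\to\infty$ in $\N\cup\{\infty\}$. Then $X^j$ converges to $X$ in the Meyer--Zheng topology and in finite-dimensional distributions on $(0,\infty)$. If $\rho\le0$, it converges in law in $C_{[t_0,\infty)}(\Mt^2)$, with $t_0$ as in a).
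\end{enumerate}
\end{thm}

\begin{rem}
Part b) includes $\cS(\rho,\gamma)$ as $\gamma\to\infty$, and the rescaled $\dS(\rho,\gamma)$ for fixed $\gamma$. So for $\rho<0$ our process agrees at positive times with that of \cite{BHO16,HO15}. For $\rho<0$, \cite{HO15} also defines $\dS(\rho,\infty)$ for initial states that are not separated, again as the limit $\gamma\to\infty$. Our proof of a) for $t_0>0$ applies to these without change. One may replace $\Mt$ by the space of rapidly decreasing measures, since \eqref{mom} below then holds also for $\lambda<0$.
\end{rem}

The next theorem shows that the restriction $\rho\le0$ in b) is sharp, since a Skorokhod limit of continuous processes is continuous.

\begin{thm}\label{thm:dich}
The following hold almost surely for $\cS(\rho,\infty)_\xi$.
\begin{enumerate}
\item[a)] If $\rho\in(-1,0]$, then $X$ is continuous and $X_t$ has no atoms for any $t>0$.
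\item[b)] If $\rho\in(0,1)$, then $X$ jumps in every interval $(s,t)$ such that $\mu_s\neq0$ and $\nu_s\ne0$. The process $t\mapsto\Lambda_{\sigma_t}$ increases only by jumps. Its jump times are those of $X$, and at each of them $X_t$ has an atom while $X_{t-}$ has none.
\end{enumerate}
\end{thm}

Thus for $\rho\le0$ and $\xi$ without common atoms one can take $T_a=a$. To state the last result, write $L(\mu)=\inf\supp\mu$ and $R(\mu)=\sup\supp\mu$, and put
\[
\theta=\arccos(-\rho),\qquad Z(u,v)=e^{i\theta/2}u+e^{-i\theta/2}v,\qquad \Theta=\tfrac12+\theta^{-1}\arg Z .
\]
The map $Z$ takes the first quadrant to the wedge $\{|\arg z|\le\theta/2\}$. Let $(S_t)$ be the heat semigroup.

\begin{thm}\label{thm:ifc}
Let $\rho\in(-1,1)$ and $\xi=(\mu,\nu)\ne0$.
\begin{enumerate}
\item[a)] Almost surely, $\supp(\mu_t+\nu_t)=\R$ for all $t>0$. Likewise, $\dS(\rho,\infty)$ with a nonzero tempered initial state almost surely has $u_t(k)+v_t(k)>0$ for all $t>0$ and $k\in\Z$.
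\item[b)] Suppose that $\mu$ and $\nu$ are nonzero, have no common atom, and $R(\mu)\le L(\nu)$. Then there is a continuous real process $(I_t)_{t>0}$ such that almost surely, for all $t>0$, the measures $\mu_t,\nu_t$ are mutually singular with supports $(-\infty,I_t]$ and $[I_t,\infty)$. Moreover,
\begin{equation}\label{law}
\p(I_t>x)=\Theta\big(S_t\mu(x),S_t\nu(x)\big).
\end{equation}
\item[c)] Suppose in addition that the systems $X^n=(\mu^n,\nu^n)$ of Theorem~\ref{thm:conv}a) are nonzero and satisfy $R(\mu_0^n)<L(\nu^n_0)$. Then almost surely $L(\nu^n_t)=R(\mu^n_t)+1/n$ for all $t>0$, and $R(\mu^n_\cdot)$ converges in law to $I$, locally uniformly on $(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{rem}
For nearest-neighbour migration on $\Z$, part a) proves the conjecture in \cite[Sec.~1.3]{KM12} that no site ever becomes empty. The analogue for a single colony is in \cite{KM10}. Part c) proves, for all times at once, the interface conjecture of Klenke and Oeler \cite{KO10}, and \eqref{law} is the continuum version of their Corollary~1.2. We do not treat $\rho=\pm1$, and we do not identify the dynamics of $I$.
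\end{rem}

Several tools come from earlier work. The comparison with Brownian motion in a wedge is used in \cite{DP98,BDE11,DM13,HO15}. The self-duality is due to Mytnik \cite{M98} and was extended in \cite{EF04}; its smoothed form appears in \cite{BHO16}. Kurtz \cite{K91} showed how time changes underlie Meyer--Zheng convergence. There are two main new steps. We localize the duality by switching off the noise and average it over space and time, which removes the need for second moments. We then prove a Hardy-type bound on the overlap, summed over all scales, from which the path properties follow.

Section~\ref{sec:MP} contains the proof of Theorem~\ref{thm:MP}. Theorems~\ref{thm:dich}, \ref{thm:conv} and \ref{thm:ifc} are proved in Sections~\ref{sec:path}, \ref{sec:conv} and \ref{sec:ifc}, respectively.

\medskip
{\bf Notation:} We fix $\rho\in(-1,1)$ and $q$ with $1<q<\min(2,\pi/\theta)$. Constants $c,C>0$ may depend on $\rho$ and $q$ and vary between occurrences. The symbol $\mg$ stands for any continuous local martingale.

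\section{Existence and uniqueness of $\mathbf{cSBM}(\rho,\infty)$}\label{sec:MP}

In this section a \emph{system} is either an $(n,\gamma)$-system with $\gamma<\infty$ or a solution of $\MP_\xi^\rho$. In the latter case we put $n=\gamma=\infty$. A finite rate system satisfies (i) with $T_a=a$ and with $f''$ replaced by
\[
\Delta_nf=n^2\big(f(\cdot+\tfrac1n)+f(\cdot-\tfrac1n)-2f\big),\qquad \Delta_\infty f=f''.
\]
Here $\Lambda(dt,dx)=\gamma u_t(x)v_t(x)\,dt\,dx$ if $n=\infty$, and $\Lambda(dt,\{x\})=\gamma n\,\mu_t(\{x\})\nu_t(\{x\})\,dt$ otherwise. Let $S^n$ be the semigroup generated by $\frac12\Delta_n$. We write $\hat w=\hat\mu+\hat\nu$, $Q=\ip{\Lambda}{\omega^2}$, $H^r_a=H^r(\hat X_a)$, and
\[
\tau=\tau_K=\inf\{a:\ \ip{\hat w_a}{\omega}+Q_a+T_a\ge K\},\qquad K>\ip{\hat w_0}{\omega}.
\]

\subsection{Basic estimates}

Call $Y=(Y^1,Y^2)$ a \emph{quadrant martingale} if it is a continuous local martingale in $[0,\infty)^2$ with deterministic initial value, $[Y^1]=[Y^2]$ and $[Y^1,Y^2]=\rho[Y^1]$. Put $|Y|=Y^1+Y^2$. For every system, $t\ge0$ and nonnegative $f\in\cD$, It\^o's formula shows that
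\begin{equation}\label{green}
Y_a=\ip{\hat X_a}{S^n_{t-T_a}f},\qquad a\le\sigma_t,
\end{equation}
is a quadrant martingale, with $d[Y^1]_a=\int(S^n_{t-T_a}f)^2(x)\,\Lambda(da,dx)$.

\begin{lemma}\label{lem:wedge}
Every quadrant martingale satisfies
\begin{enumerate}
\item[a)] $\E\sup|Y|^q+\E[Y^1]_\infty^{q/2}\le C|Y_0|^q$;
\item[b)] $\p(\inf|Y|<\eps|Y_0|)\le C\eps^q$;
\item[c)] $\E\int|Y|^{q-2}\,d[Y^1]\le C\,(Y_0^1Y_0^2)^{q-1}|Y_0|^{2-q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The origin is absorbing, so we may work before it is reached. The complex local martingale $Z=Z(Y)$ has $[Z,Z]=2(\cos\theta+\rho)[Y^1]=0$ and $[Z,\bar Z]=2(1-\rho^2)[Y^1]$, and $|Z|$ is comparable to $|Y|$. Let $c_q=\cos(q\theta/2)>0$. On the wedge, $\operatorname{Re}z^{\pm q}\ge c_q|z|^{\pm q}$, so $\operatorname{Re}Z^{\pm q}$ are positive local martingales comparable to $|Y|^{\pm q}$. The plus sign gives a), by the inequalities of Doob and Burkholder--Davis--Gundy. The minus sign gives b).

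For c), let $\Phi(z)=\operatorname{Re}z^q-c_q|z|^q$. This function is nonnegative on the wedge and vanishes on its boundary. Also $|\nabla\Phi|\le C|z|^{q-1}$ and $\Delta\Phi=-c_qq^2|z|^{q-2}$. By It\^o's formula the left side of c) is at most $C\Phi(Z_0)$. Finally,
\[
\Phi(Z(u,v))\le C(u\wedge v)(u\vee v)^{q-1}\le C(uv)^{q-1}(u+v)^{2-q}.\qedhere
\]
\end{proof}

Applying a) to \eqref{green} with $f=\omega^\lambda$, $\lambda>0$, and using \eqref{semi}, we get
\begin{equation}\label{mom}
\E\sup_{a\le\sigma_t}\ip{\hat w_a}{\omega^\lambda}^q+\E\ip{\Lambda_{\sigma_t}}{\omega^{2\lambda}}^{q/2}\le C_{t,\lambda}\ip{\hat w_0}{\omega^\lambda}^q .
\end{equation}
In particular, $\p(\tau_K\le\sigma_t)\to0$ as $K\to\infty$, uniformly over systems with bounded $\ip{\hat w_0}{\omega}$.

\begin{lemma}\label{lem:short}
\begin{enumerate}
\item[a)] If $1/n\le r\le1$, then $\E\,Q_{\tau\wedge\sigma_{r^2}}\le C_K(H^r_0)^{q-1}$.
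\item[b)] For a solution of $\MP^\rho_\xi$ and fixed $t>0$, almost surely $X_t$ has no atoms and $Q$ is constant on $\{a:T_a=t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in r\Z$ let $f_z(x)=\omega(x)\,\omega(2(x-z)/r)$. Then
\[
\sum_zf_z\le C\omega,\qquad\sum_zf_z^2\ge c\,\omega^2,\qquad\sum_zf_z(x)f_z(y)\le C\omega(x)\omega(y)e^{-|x-y|/r}.
\]
Let $Y^z$ be the martingale \eqref{green} for $f_z$. Before $\tau$ it is bounded by $C_{K,t}$, so Lemma~\ref{lem:wedge}c) gives
\begin{equation}\label{cell}
\E[Y^{z,1}]_{\tau\wedge\sigma_t}\le C_{K,t}\,(Y_0^{z,1}Y_0^{z,2})^{q-1}|Y^z_0|^{2-q}.
\end{equation}
For a), take $t=r^2$. By \eqref{semi}, $S^n_sf_z$ is comparable to $f_z$ for $s\le t$. Now sum \eqref{cell} over $z$ and use H\"older's inequality with exponents $1/(q-1)$ and $1/(2-q)$.

For b), we have $S_tf_z\le C_tr\,\omega$, and hence $\sum_z|Y_0^z|^q\le C_{t,\xi}\,r^{q-1}$. This bounds, up to a constant, both $\E\sum_z\ip{\mu_t+\nu_t}{f_z}^q$ and the sum over $z$ of \eqref{cell}. The latter controls the expected increase of $Q$ on $\{a\le\tau:T_a=t\}$. Let $r\to0$ and then $K\to\infty$.
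\end{proof}

Next we consider polynomial functionals. For $m\ge2$ and $g:\R^m\to\R$, let
\[
\Pi[g]=\ip{\hat\mu\otimes\hat\nu\otimes\hat w^{\otimes(m-2)}}{\Omega g},\qquad\Omega=\omega^{\otimes m}.
\]
Let $D=\{x_1=x_2\}$ and $\cA g=(2\Omega)^{-1}\Delta(\Omega g)$ off $D$. On $D$ we use either one-sided limit. Note that $|\cA g-\frac12\Delta g|\le C(|g|+|\nabla g|)$. Separation of types means that a kink of $g$ along $D$ does not contribute to the drift.

\begin{lemma}\label{lem:ito}
Let $g$ be bounded and continuous, with bounded derivatives up to order three on each side of $D$. On $[0,\tau]$,
\[
d\Pi[g]=\Pi[\cA g]\,dT+dB+d\mg+d\cR .
\]
Here $|dB|\le C_m\|g\|_\infty K^{m-2}dQ$, and $\cR$ has total variation at most $C_{g,K}(1/n+1/\gamma)$. If $m=2$ and $g$ equals a constant $g_0$ on $D$, then $B=\rho g_0Q$.
\end{lemma}

\begin{proof}
For smooth $g$ and $n=\infty$ this is It\^o's formula with $\cR=0$, first for products and then by approximation. The term $B$ collects the covariations. Each pair of factors contributes the integral of $g$, with the two coordinates identified, against $\omega^2d\Lambda$ and the remaining factors.

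For general $g$ and $n=\infty$, mollify at scale $\eps$. The mollified functions converge uniformly, and their images under $\cA$ converge off $D$ and are bounded by $C_g(1+\eps^{-1}1_{\{|x_1-x_2|\le\eps\}})$. The strip contributes at most $C_{g,K}\,\eps^{-1}\int H^\eps dT$. This tends to zero for a solution of $\MP^\rho_\xi$, by (ii). For $\cS(\rho,\gamma)$ it tends to $2C_{g,K}Q/\gamma$.

For $n<\infty$, It\^o's formula holds with the lattice operator $\cA_ng=(2\Omega)^{-1}\Delta_n(\Omega g)$. The neighbours of a lattice point off $D$ lie in the same closed half-space, so there $|\cA_ng-\cA g|\le C_g/n$. On $D$ we have $|\cA_ng|\le C_gn$, and
\begin{equation}\label{diag}
\sum_x\omega(x)^2\mu_t(\{x\})\nu_t(\{x\})\,dt=(n\gamma)^{-1}dQ_t .
\end{equation}
This gives the bound on $\cR$.
\end{proof}

For $h_r=e^{-|x_1-x_2|/r}$ we have $\frac12\Delta h_r=r^{-2}h_r$ off $D$. Hence there is $r_0>0$ such that for $r\le r_0$,
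\begin{equation}\label{dH}
dH^r=\vartheta\,r^{-2}H^r\,dT+\rho\,dQ+d\mg+d\cR,\qquad \tfrac12\le\vartheta\le2 .
\end{equation}
Since $H^r\le K^2$ and $Q\le K$ on $[0,\tau]$, it follows that
\begin{equation}\label{sep}
\E\int_0^\tau H^r\,dT\le C_Kr^2+C_{K,r}(1/n+1/\gamma).
\end{equation}
For $\cS(\rho,\gamma)$ with compactly supported initial functions, exponentially growing test functions are allowed in (i); see \cite{EF04,BHO16}. In that case the proofs of \eqref{mom} and \eqref{sep} also work with $1/\omega$ in place of $\omega$.

\subsection{Tightness and limit points}

Call a system \emph{normalized} if $T_a+Q_a=a$. Every system can be normalized by a time change without altering $X$, because $\hat X$ and $\Lambda$ are constant wherever $T+Q$ is.

\begin{prop}\label{prop:limit}
The normalized versions $(\hat X^j,\Lambda^j,T^j)$ of the systems in Theorem~\ref{thm:conv}b) are tight for locally uniform convergence. Every limit point is a normalized solution of $\MP^\rho_\xi$.
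\end{prop}

\begin{proof}
Since $T^j_a\le a$, the bound \eqref{mom} gives compact containment. For $f\in C_c^\infty$, the processes $T^j$, $\ip{\Lambda^j}{f}$ and $[M^j(f)]$ are Lipschitz, uniformly in $j$. The drift of $\ip{\hat X^j}{f}$ has slope at most $C_f\ip{\hat w^j}{\omega}$. Tightness follows.

A weak limit of continuous local martingales is a local martingale \cite[IX.1.17]{JS03}. Applied to $M^j(f)$, $N^j(f)$ and their compensated products, this gives (i). The bound $\p(T^j_a\le t)\le\p(Q^j_{\sigma_t}\ge a-t)$ and \eqref{mom} show that $T_a\to\infty$ in the limit. The event $\{\tau_K>a\}$ is open, so \eqref{sep} and Fatou's lemma give
\[
\E\Big[\int_0^aH^r\,dT;\ \tau_K>a\Big]\le C_Kr^2.
\]
Summing over dyadic $r$ after division by $r$, and using that $H^r$ is monotone in $r$, we obtain (ii).
\end{proof}

\subsection{Uniqueness}

For a pair of functions $\varphi=(\varphi_1,\varphi_2)\ge0$, the self-duality function is $F(\xi,\varphi)=\exp\mathcal B(\xi,\varphi)$, where
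\[
\mathcal B(\xi,\varphi)=-\sqrt{1-\rho}\,\ip{\mu+\nu}{\varphi_1+\varphi_2}+i\sqrt{1+\rho}\,\ip{\mu-\nu}{\varphi_1-\varphi_2}.
\]
We have $|F|\le1$, and for any system with $n=\infty$,
\begin{equation}\label{dF}
dF(\hat X,\varphi)=F(\hat X,\varphi)\Big(\tfrac12\mathcal B(\hat X,\varphi'')\,dT+c_\rho\ip{d\Lambda}{\varphi_1\varphi_2}\Big)+d\mg,\qquad c_\rho=4(1-\rho^2).
\end{equation}
The functions $F(\cdot,\varphi)$ with $0\le\varphi_1,\varphi_2\in C^\infty_c$ determine laws on $\Mt^2$. Indeed, by analytic continuation in the coefficient of $\mu+\nu$, they determine the joint Laplace--Fourier transform of $(\mu+\nu,\mu-\nu)$.

Let $k$ be a smooth even probability density on $[-1,1]$. Put $k_{\eps,z}=\eps^{-1}k((\cdot-z)/\eps)$ and
\[
F_{\eps,z}(\xi,\tilde\xi)=F(\xi,k_{\eps,z}*\tilde\xi)=F(\tilde\xi,k_{\eps,-z}*\xi).
\]

\begin{prop}\label{prop:dual}
Let $X$ come from a solution of $\MP^\rho_\xi$, and let $\tilde X$ be a $\cS(\rho,\gamma)$ started from a nonnegative pair $\varphi\in(C_c^\infty)^2$. For all smooth probability densities $\eta$ and $\chi$, compactly supported in $(0,t_1)$ and $(-1,1)$,
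\[
\lim_{\eps\to0}\limsup_{\gamma\to\infty}\Big|\iint\eta(t)\chi(z)\big(\E F_{\eps,z}(X_t,\varphi)-\E F_{\eps,z}(\xi,\tilde X_t)\big)\,dt\,dz\Big|=0 .
\]
\end{prop}

\begin{proof}
Take the processes independent. Define $\tilde Q$, $\tilde H^r$ and $\tilde\tau$ for $\tilde X$ with the weight $1/\omega$. By \eqref{mom},
\[
\delta_K:=\p(T_\tau\le t_1)+\sup_\gamma\p(\tilde\tau\le t_1)\to0\qquad\text{as }K\to\infty.
\]
Switch off the noises at $\tau$ and $\tilde\tau$. That is, stop $\Lambda$ at $\tau$, replace $\hat X_a$ by $S_{T_a-T_\tau}\hat X_\tau$ for $a>\tau$, and modify $\tilde X$ in the same way. This changes the expression in the statement by at most $2\delta_K$. We keep the same notation. The modified processes satisfy (i), their weighted masses up to real time $t_1$ are bounded, and $Q,\tilde Q\le K$. In particular, all local martingales below have bounded brackets.

Put $G(a,s)=F_{\eps,z}(\hat X_a,\tilde X_s)$, $\tilde U_s=k_{\eps,z}*\tilde X_s$ and $U_a=k_{\eps,-z}*\hat X_a$. Apply \eqref{dF} to $\eta(T_a+s)G(a,s)$ as a process in $a$, and integrate against $ds$. Then apply it in $s$, and integrate against $dT_a$. The terms containing $\eta'$ agree in the two formulas, and so do the terms containing second derivatives. Subtracting gives
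\[
\int\eta(t)\big(\E F_{\eps,z}(X_t,\varphi)-\E F_{\eps,z}(\xi,\tilde X_t)\big)\,dt=\cE-\tilde\cE,
\]
where
\begin{align*}
\cE&=c_\rho\,\E\iint\eta(T_a+s)G(a,s)\,\tilde U^1_s(x)\tilde U^2_s(x)\,\Lambda(da,dx)\,ds,\\
\tilde\cE&=c_\rho\,\E\iint\eta(T_a+s)G(a,s)\,U^1_a(x)U^2_a(x)\,\tilde\Lambda(ds,dx)\,dT_a .
\end{align*}

\emph{After the switch.} In the part of $\cE$ with $s>\tilde\tau$, substitute $t=T_a+s$, fix $t$, and condition on $\tilde X$. As long as $T_a<t-\tilde\tau$, the test function $\tilde U_{t-T_a}$ solves the backward heat equation. The drift of $G(a,t-T_a)$ is then exactly
\[
c_\rho\,G(a,t-T_a)\,\ip{d\Lambda_a}{\tilde U^1_{t-T_a}\tilde U^2_{t-T_a}}.
\]
Its integral has conditional expectation equal to an expected increment of $G$, which has modulus at most $2$. So this part of $\cE$ has modulus at most $2\p(\tilde\tau\le t_1)$. Conditioning on $(\hat X,T)$ instead shows that the part of $\tilde\cE$ with $a>\tau$ has modulus at most $2\p(T_\tau\le t_1)$.

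\emph{Before the switch.} Here we average over $z$. For all $x$ and $\eps\le1$,
\[
\int\chi(z)\,\tilde U^1_s(x)\tilde U^2_s(x)\,dz\le C\|\chi\|_\infty\,\omega(x)^2\,\eps^{-1}\tilde H^\eps_s ,
\]
because $\int k_{\eps,z}(x-y)k_{\eps,z}(x-y')\,dz\le C\eps^{-1}1_{\{|y-y'|\le2\eps\}}$ and only $y,y'$ within distance $2$ of $x$ contribute. By \eqref{sep}, the $\chi$-average of the part of $\cE$ with $s\le\tilde\tau$ therefore has modulus at most
\[
C_{\eta,\chi}K\,\eps^{-1}\,\E\int_0^{\tilde\tau}\tilde H^\eps_s\,ds\le C_{\eta,\chi,K}\,\eps+C_{\eta,\chi,K,\eps}/\gamma .
\]
In the same way, with $\omega$ and $1/\omega$ interchanged, the part of $\tilde\cE$ with $a\le\tau$ contributes at most $C_{\eta,\chi,K}\,\eps$. Let $\gamma\to\infty$, then $\eps\to0$, then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MP}]
Every $\xi$ is a limit of lattice configurations, so existence follows from Proposition~\ref{prop:limit}. The process $X$ is c\`adl\`ag by construction. If $\xi$ has no common atom, Lemma~\ref{lem:short}a) with $r\to0$ gives $Q_{\sigma_0}=0$, and so $X_0=\xi$.

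By Proposition~\ref{prop:dual}, the quantity $\iint\eta(t)\chi(z)\,\E F(X_t,\varphi(\cdot-z))\,dt\,dz$ is the same for all solutions and is measurable in $\xi$. The expectation is continuous in $z$ and right-continuous in $t$. Hence the law of $X_t$ is unique and measurable in $\xi$ for every $t\ge0$. Conditionally on the past at a finite stopping time $\sigma$, the shifted process almost surely solves the martingale problem started at $\hat X_\sigma$. Uniqueness of the law of $X$ and the strong Markov property follow by the standard argument \cite[Thm.~4.4.2]{EK86}.
\end{proof}

\section{Continuity and jumps of the limit}\label{sec:path}

In this section $\hat X$ is a normalized solution of $\MP_\xi^\rho$, so $\cR=0$ in Lemma~\ref{lem:ito}. The scale $r$ runs through the numbers $2^{-k}\le r_0$. A \emph{pause} is a maximal interval of positive length on which $T$ is constant. We measure the concentration of mass by
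\[
A^r=\iint\omega\Big(\frac{x-y}r\Big)\omega(x)\omega(y)\,\hat w(dx)\,\hat w(dy)\ \downarrow\ A^0=\sum_x\omega(x)^2\hat w(\{x\})^2\qquad(r\downarrow0).
\]
On $[0,\tau]$ we have $H^r\le A^r\le K^2$. By \eqref{sep}, $\E\int_0^\tau r^{-2}H^r\,dT$ is bounded in $r$. The key estimate is that it becomes summable when weighted by $A^r$.

\begin{lemma}\label{lem:hardy}
$\displaystyle\sum_r\E\int_0^\tau r^{-2}H^rA^r\,dT\le C_K$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ito} with $m=4$ and
\[
g=\arctan^2(\beta/\alpha),\qquad\alpha=|x_1-x_2|+\eps,\qquad\beta=x_3-x_4 .
\]
Then $0\le g\le\pi^2/4$. Since the polar angle is harmonic in $(\alpha,\beta)$, off $D$ we have $\frac12\Delta g=2(\alpha^2+\beta^2)^{-1}$ and $|\nabla g|\le C(\alpha^2+\beta^2)^{-1/2}$. Thus $\cA g\ge(\alpha^2+\beta^2)^{-1}-C$, and
\[
\E\int_0^\tau\Pi\big[(\alpha^2+\beta^2)^{-1}\big]\,dT\le C_K
\]
uniformly in $\eps$. Let $\eps\downarrow0$. The claim follows from $\omega\le2e^{-|\cdot|}$ and $\sum_rr^{-2}e^{-s/r}\le Cs^{-2}$, used with $s=|x_1-x_2|+|x_3-x_4|$.
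\end{proof}

\begin{prop}\label{prop:overlap}
\begin{enumerate}
\item[a)] If $\rho\ge0$, then $\E\int_0^\tau r^{-2}H^r\,dT\to0$ as $r\to0$.
\item[b)] If $\rho>0$, then almost surely $A^0_a>0$ for $dQ$-almost every $a$.
\item[c)] If $\rho\le0$ and $\xi$ has no common atom, then almost surely no $\hat X_a$ has a common atom.
\end{enumerate}
\end{prop}

\begin{proof}
Write $H=H^r$ and $A=A^r$. Since $|\omega'|,|\omega''|\le\omega$, It\^o's formula gives
\[
dA=O(r^{-2}A)\,dT+O(1)\,dQ+d\mg .
\]
The martingale parts of $H$ and $A$ are stochastic integrals against $M$ and $N$, with integrands bounded by
\[
C\omega(x)\int e^{-|x-y|/r}\omega(y)\,\hat w(dy).
\]
By the triangle inequality in the exponent, the square of the last integral is at most $A$. Hence $d[H]+d[A]\le CA\,dQ$. For a $C^2$ function $\psi$ put $\psi^*(s)=s|\psi'(s)|+s^2|\psi''(s)|$. Using \eqref{dH} and $H\le A$, we obtain
\begin{equation}\label{lyap}
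d\big(H\psi(A)\big)=\psi(A)\big(\vartheta r^{-2}H\,dT+\rho\,dQ\big)+O(\psi^*(A))\big(r^{-2}H\,dT+dQ\big)+d\mg ,
\end{equation}
with an implied constant $C_0$ that does not depend on $r$ or $\psi$.

Let $\rho\ge0$. For $\zeta\in(0,\frac12)$ take $\psi(s)=\log\frac{K^2+1}{s+\zeta}$, which is nonnegative on $[0,K^2]$. Then $\psi^*\le2$ and $H\psi(A)\le K^2+1$. So \eqref{lyap} and \eqref{sep} give
\begin{equation}\label{log}
\E\int_0^\tau\psi(A)\big(\tfrac12r^{-2}H\,dT+\rho\,dQ\big)\le C_K ,
\end{equation}
uniformly in $r$ and $\zeta$. Splitting according to whether $A\le\zeta$, we find
\[
\E\int_0^\tau r^{-2}H\,dT\le\frac{2C_K}{\log(1/2\zeta)}+\frac1\zeta\,\E\int_0^\tau r^{-2}HA\,dT .
\]
By Lemma~\ref{lem:hardy} the last term vanishes as $r\to0$. Letting $\zeta\to0$ proves a). Part b) follows from \eqref{log} by monotone convergence as $r,\zeta\to0$.

For c), let $\sigma$ be the minimum of $\tau$ and the first time at which $H\ge\delta$. It suffices to show that $\p(H_\sigma\ge\delta)\to0$ as $r\to0$. If $\rho=0$, then \eqref{dH} and a) give
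\[
\E H_\sigma\le H^r(\xi)+2\,\E\int_0^\tau r^{-2}H\,dT\to0 .
\]
If $\rho<0$, take $\psi(s)=(s+\zeta)^\kappa$, with $\kappa\in(0,1)$ so small that $2C_0\kappa\le|\rho|$. As $\psi^*\le2\kappa\psi$, the total coefficient of $dQ$ in \eqref{lyap} is nonpositive. Letting $\zeta\to0$ and using H\"older's inequality,
\[
\E H_\sigma^{1+\kappa}\le K^{2\kappa}H^r(\xi)+3\Big(\E\int_0^\tau r^{-2}HA\,dT\Big)^{\kappa}\Big(\E\int_0^\tau r^{-2}H\,dT\Big)^{1-\kappa}.
\]
This tends to zero by Lemma~\ref{lem:hardy} and \eqref{sep}.
\end{proof}

\begin{lemma}\label{lem:atoms}
Almost surely, for every $a>0$ with $A^0_a>0$ there is $b<a$ such that $A^0>0$ and $T$ is constant on $[b,a]$.
\end{lemma}

\begin{proof}
Let $g(s)=\omega(s/r)$. The coefficient of $dT$ in $dA^r$ is the integral of
\[
g''(x-y)-g'(x-y)(\tanh x-\tanh y)+O(1)
\]
against $\omega(x)\omega(y)\hat w(dx)\hat w(dy)$. The function $\omega$ has a positive Fourier transform, so the integral of the first term is nonpositive. The second term is bounded uniformly in $r$. Hence, for $b<a\le\tau$,
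\[
A^r_a-A^r_b\le C_K(a-b)+\mg^r_a-\mg^r_b ,
\]
where $\mg^r$ is the martingale part of $A^r$. The integrands of $\mg^r$ are bounded by $C_K\omega$ and converge pointwise as $r\to0$. So along a subsequence, $\mg^r$ converges uniformly on $[0,\tau]$, almost surely, to a continuous process. It follows that $\liminf_{b\uparrow a}A_b^0\ge A^0_a$ for all $a>0$. Finally, Lemma~\ref{lem:short}b) and Fubini's theorem show that $A^0=0$ holds $dT$-almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
a) Suppose first that $\xi$ has no common atom. Restart the solution at a rational time $b$. By Proposition~\ref{prop:overlap}c) and Lemma~\ref{lem:short}a) with $r\to0$, the process $Q$ does not increase on $[b,\sigma_{T_b}]$. Since $T+Q$ is strictly increasing, there are no pauses. For general $\xi$, restart at $\sigma_t$ for small $t>0$ and use Lemma~\ref{lem:short}b); this shows that there are no pauses at positive levels of $T$. Thus $X$ is continuous, and Lemma~\ref{lem:atoms} excludes atoms for $t>0$.

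b) By Proposition~\ref{prop:overlap}b) and Lemma~\ref{lem:atoms}, the measure $dQ$ is carried by the pauses. Hence $\Lambda_{\sigma_t}$ increases only by jumps, which occur at the levels of the pauses, and $X$ is continuous at all other times.

Consider a pause at a level $t>0$. At its left endpoint, Lemma~\ref{lem:atoms} shows that $X_{t-}$ has no atom. Since $dQ=da$ on the pause, it contains a rational $b$ at which $\hat w_b$ has an atom, say at $z$. Given the past at $b$, the process $\ip{\hat X_a}{f}$, $b\le a\le\sigma_{T_b}$, is a quadrant martingale for each nonnegative $f\in\cD$. Lemma~\ref{lem:wedge}b), with $f$ decreasing to $1_{\{z\}}$, shows that $X_t$ still has an atom at $z$. So $X$ jumps at $t$.

Finally, if there is no pause at any level in $(s,t)$, then $X_{s'}=S_{s'-s}X_s$ for $s'\in(s,t)$. If also $\mu_s,\nu_s\neq0$, both densities are continuous and strictly positive. Then $\lim_{r\to0}r^{-1}H^r(X_{s'})>0$, which contradicts (ii) by Fatou's lemma.
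\end{proof}

\section{Convergence to the continuum model}\label{sec:conv}

\subsection{Finite branching rate}

\begin{proof}[Proof of Theorem~\ref{thm:conv}b)]
By Theorem~\ref{thm:MP} it suffices to argue along subsequences. By Proposition~\ref{prop:limit} and Skorokhod's representation, we may assume that the normalized systems converge almost surely and locally uniformly to a solution. If $T$ has no pause at level $t$, then $\sigma^j_t\to\sigma_t$, and so $X_t^j\to X_t$. There are only countably many pauses, which gives convergence in measure. By Lemma~\ref{lem:short}b), a fixed $t>0$ is almost surely not the level of a pause, which gives convergence of finite-dimensional distributions.

For $\rho\le0$, the proof of Theorem~\ref{thm:dich}a) shows that there are no pauses at levels in $[t_0,\infty)$. Then $\sigma^j\to\sigma$ and $X^j\to X$ locally uniformly on that interval.
\end{proof}

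\subsection{Infinite branching rate}

Let $X^n$ be as in Theorem~\ref{thm:conv}a), with initial states $\xi_n\to\xi$. Let $H^r_\circ$ be $H^r$ with the diagonal $x=y$ removed from the integral. Then $H^r_\circ=H^r$ on separated states. By Theorem~\ref{thm:lattice} and Appendix~\ref{app:path}, we can choose finite $\gamma_n\ge n^2$ such that the $(n,\gamma_n)$-system $\check X^n$ started at $\xi_n$ has two properties. First, its law is within Prokhorov distance $1/n$ of that of $X^n$, for a fixed metric of convergence in measure of paths in the vague topology. Second, for all positive integers $i,k,l\le n$,
\begin{equation}\label{transfer}
\p\Big(\sup_{t<i}H^{1/k}(X^n_t)>1/l\Big)\le\p\Big(\sup_{t<i}H_\circ^{1/k}(\check X^n_t)>1/l\Big)+\frac1n .
\end{equation}
By part b), $X^n$ converges to $X$ in law for convergence in measure. The bound \eqref{mom} on the masses passes to $\gamma=\infty$, again by Appendix~\ref{app:path}, so the $X^n$ satisfy compact containment in $\Mt^2$. It remains to prove tightness in the Skorokhod topology.

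\begin{lemma}\label{lem:unif}
If $\xi$ has no common atom, then for all $t_1,\delta>0$,
\[
\lim_{r\to0}\limsup_{n\to\infty}\p\Big(\sup_{t<t_1}H^r(X^n_t)>\delta\Big)=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{transfer} and monotonicity in $r$, it suffices to prove this for $H^r_\circ(\check X^n)$ and dyadic $r$. If $\rho\le0$, then $\check X^n\to X$ locally uniformly, and $X$ is continuous and has no common atoms. Dini's theorem gives $\sup_{t\le t_1}H^r(X_t)\to0$, and the claim follows.

If $\rho>0$, apply It\^o's formula to the kernel $g=h_r1_{\{x_1\ne x_2\}}$ on the lattice, for $n\ge1/r$. There is no covariation term, because $g$ vanishes on $D$. Off $D$ we have $\cA_ng\le\cA_nh_r\le Cr^{-2}h_r$, and on $D$ we have $\cA_ng\le Cn^2$. By \eqref{diag}, $H^r_\circ(\check X^n)\le J^n+\mg$ with $\mg_0=0$, where
\[
J^n_t=H^r(\xi_n)+Cr^{-2}\int_0^tH^r(\check X^n_s)\,ds+C\frac n{\gamma_n}Q_t .
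\]
Stopping when $J^n$ reaches $\eps$ and using the maximal inequality for nonnegative local martingales, we get
\[
\p\Big(\sup_{t\le t_1}H^r_\circ(\check X^n_t)>\delta\Big)\le\eps/\delta+\p(J^n_{t_1}\ge\eps).
\]
By the proof of part b), $J^n_{t_1}$ converges in law to $H^r(\xi)+Cr^{-2}\int_0^{t_1}H^r(X_s)\,ds$. By Proposition~\ref{prop:overlap}a), this tends to zero in probability as $r\to0$. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}a)]
Suppose first that $\xi$ has no common atom. Fix $f\in C_c^\infty$ and $K_0,\delta>0$. Consider an $(n,\gamma)$-system $X'$ with $\gamma<\infty$ and $1/n\le r\le1$, started from a state $\xi'=(\mu',\nu')$ with $\ip{\mu'+\nu'}{\omega}\le K_0$. By \eqref{mom}, we can choose $K=K(K_0,\delta)$ such that $\p(\tau_K\le1)\le\delta$. Lemma~\ref{lem:short}a) and Doob's inequality then give
\begin{equation}\label{stab}
\p\Big(\sup_{t<r^2}|\ip{X'_t-\xi'}{f}|>\delta\Big)\le\delta+C_{f,K_0,\delta}\big(r^4+H^r(\xi')^{q-1}\big).
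\end{equation}
For separated $\xi'$ this bound passes to $\gamma=\infty$, by Appendix~\ref{app:path}.

Let $\varsigma_n$ be uniformly bounded stopping times and let $h_n\to0$. Apply the strong Markov property of $X^n$ at $\varsigma_n$. By compact containment, Lemma~\ref{lem:unif} and \eqref{stab}, we obtain
\[
\ip{X^n_{\varsigma_n+h_n}-X^n_{\varsigma_n}}{f}\to0\qquad\text{in probability}.
\]
On compact subsets of $\Mt$, such test functions generate the topology. Aldous' criterion \cite{A78} therefore gives tightness in the Skorokhod topology. Skorokhod convergence implies convergence in measure, so every limit point has the law of $X$.

Now let $\xi$ be arbitrary and $t_0>0$. Convergence in measure and compact containment imply that, along a subsequence of any given subsequence, $X^n_s$ converges in law to $X_s$ for almost every $s$. Choose such an $s\in(0,t_0)$. By Lemma~\ref{lem:short}b), $X_s$ has no atoms. The Markov property, Skorokhod's representation and the first case give convergence in $D_{[s,\infty)}$. As $X$ is almost surely continuous at $t_0$, convergence in $D_{[t_0,\infty)}$ follows.
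\end{proof}

Every $\xi$ is a limit of separated lattice states: move $\mu$ to the even sites and $\nu$ to the odd sites. So Lemma~\ref{lem:unif} and Theorem~\ref{thm:conv}a) also show, for every $\rho\in(-1,1)$, that if $\xi$ has no common atom, then
\begin{equation}\label{nocommon}
\text{almost surely, no $X_t$ has a common atom.}
\end{equation}

\section{The interface at all times}\label{sec:ifc}

\begin{proof}[Proof of Theorem~\ref{thm:ifc}]
a) Fix $0<t_0<t_1$ and a nonnegative $f\in C_c^\infty$, not identically zero. The quantity $\ip{\hat w_0}{S_tf}$ is bounded below on $[t_0,t_1+1]$, and $S_sf\le f+C_fh\,\omega$ for $s\le h\le1$. Cover $[t_0,t_1]$ by $O(1/h)$ intervals $[t-h,t)$. Suppose that $T_a\in[t-h,t)$, $\ip{\hat w_a}{f}\le h$ and $\ip{\hat w_a}{\omega}\le K$. Then the martingale \eqref{green} for this $t$ satisfies $|Y_a|\le(1+C_fK)h$. By Lemma~\ref{lem:wedge}b), the probability that this happens for some $a$ is $O(h^q)$. Summing over the intervals gives $O(h^{q-1})$, which tends to zero since $q>1$. Letting $h\to0$ and then $K\to\infty$, we conclude that
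\[
\inf\{\ip{\hat w_a}{f}:T_a\in[t_0,t_1]\}>0\qquad\text{almost surely.}
\]
Using countably many $f$, we see that $\supp\hat w_a=\R$ whenever $T_a>0$.

On the lattice, the bound of Lemma~\ref{lem:wedge}b) for $\ip{u_s+v_s}{S^1_{t-s}f}$, $s<t$, is uniform in $\gamma$. It passes to $\gamma=\infty$ by Appendix~\ref{app:path}. The same covering argument then applies, with $f$ equal to $1$ at $k$ and $0$ at all other sites.

\smallskip
b) Apply Lemma~\ref{lem:ito} to $g=\tanh((x_1-x_2)^+)$. Here $B=0$. Since $\tanh''\le0$ and $s\tanh's\le\tanh s$ for $s\ge0$, and since $\omega'/\omega$ is Lipschitz, we have $\cA g\le Cg$. Thus $e^{-CT}\Pi[g]$ is a nonnegative local supermartingale started at zero, and it vanishes identically. This means that $R(\hat\mu_a)\le L(\hat\nu_a)$ for all $a$. Together with full support, it gives
\[
R(\hat\mu_a)=L(\hat\nu_a)=:\hat I_a\in[-\infty,\infty]\qquad\text{whenever }T_a>0.
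\]
The map $R$ is lower semicontinuous and $L$ is upper semicontinuous, as observed in \cite{HO15}. Hence $\hat I$ is continuous.

Let $b$ be a rational point of a pause. For $f\ge0$, the processes $\ip{\hat\mu_a}{f}$ and $\ip{\hat\nu_a}{f}$ are nonnegative local martingales on $[b,\sigma_{T_b}]$, so neither support can grow there. It follows that $\hat I$ is constant on every pause at a positive level. Therefore $I_t=\hat I_{\sigma_t}$ is continuous on $(0,\infty)$. The supports are as stated, and mutual singularity follows from \eqref{nocommon}.

For the martingale \eqref{green}, $\Theta(Y)$ is a bounded martingale, since $\arg$ is harmonic and $Y$ avoids the origin. If $f$ is a smooth probability density supported in $[x,x+\eps]$, this gives
\[
\p(I_t>x+\eps)\le\E\,\Theta(\ip{X_t}{f})=\Theta(\ip{\xi}{S_tf})\le\p(I_t>x).
\]
Letting $\eps\to0$ proves \eqref{law}.

It remains to see that $I$ is finite. Choose $x_0\in[R(\mu),L(\nu)]$ and let $p_t$ be the heat kernel. As $x\to-\infty$, the ratio $S_t\nu(x)/p_t(x-x_0)$ tends to $\nu(\{x_0\})$. The corresponding ratio for $\mu$ tends to infinity, unless $\mu$ is a multiple of $\delta_{x_0}$. In that case it is a positive constant and $\nu(\{x_0\})=0$. So $S_t\nu(x)/S_t\mu(x)\to0$, and \eqref{law} gives $I_t>-\infty$ almost surely. By symmetry, $I_t<\infty$ almost surely. An extinct type stays extinct, by \eqref{green}. Hence $I$ is finite at all positive times simultaneously.

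\smallskip
c) Fix $n$ and consider the $(n,\gamma)$-system with $g=1_{\{x_1>x_2\}}$. Off $D$ we have $\cA_ng\le C_ng$, and on $D$ we have $\cA_ng\le C_n$. By \eqref{diag}, $e^{-C_nt}\Pi[g]-C_nQ/\gamma$ is a local supermartingale started at zero. So $\Pi[g]\to0$ locally uniformly in probability as $\gamma\to\infty$, and $\Pi[g]$ vanishes identically for $X^n$. As $X^n$ is separated, $R(\mu^n_t)<L(\nu^n_t)$ for all $t$. By a) there are no empty sites, so $L(\nu^n_t)=R(\mu^n_t)+1/n$ for all $t>0$.

Finally, assume by Skorokhod's representation that $X^n\to X$ almost surely, and let $t_n\to t>0$. The only possible limit points of $X^n_{t_n}$ are $X_t$ and $X_{t-}$, and both have the interface $I_t$. By semicontinuity,
\[
I_t\le\liminf R(\mu^n_{t_n})\le\limsup L(\nu^n_{t_n})\le I_t .
\]
This is locally uniform convergence.
\end{proof}

\appendix
\section{Appendix}

\subsection{Spaces and a semigroup estimate}

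The space $\Mt$ consists of the measures $\mu$ on $\R$ with $\ip{\mu}{\omega^\lambda}<\infty$ for all $\lambda>0$. Convergence in $\Mt$ means vague convergence together with boundedness of each of these integrals. The sets $\{\mu:\ip{\mu}{\omega^{1/k}}\le K_k\text{ for all }k\in\N\}$ are compact. A function on $\R$ or $\Z$ is tempered if it is $O(\omega^{-\lambda})$ for every $\lambda>0$. The class $\cD$ consists of the smooth functions for which there is $\lambda>0$ such that all derivatives, including the function itself, are $O(\omega^\lambda)$.

Suppose that $f>0$ and $|(\log f)'|\le\kappa$, where $\kappa\le C_1n$, and let $s\kappa^2\le C_1$. Then
\begin{equation}\label{semi}
cf\le S^n_sf\le Cf ,
\end{equation}
with constants depending only on $C_1$. Indeed, let $W$ be the walk or Brownian motion with semigroup $S^n$, started at $0$. Then $\E e^{\kappa|W_s|}\le2e^{Cs\kappa^2}$, and $\E e^{-\kappa|W_s|}\ge e^{-\kappa\sqrt s}$ by Jensen's inequality.

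\subsection{Topologies on path space}\label{app:path}

The Skorokhod topology is the $J_1$ topology. On c\`adl\`ag paths, the Meyer--Zheng topology is that of convergence in measure with respect to $e^{-t}dt$ \cite{MZ84,K91}. If $\Psi$ is jointly continuous, then by right-continuity the set of paths $Y$ with
\[
\sup_{t<t_1}\Psi(t,Y_t)>c
\]
is open in this topology. By the portmanteau theorem, its probability under $\dS(\rho,\infty)$ is at most the lower limit of its probabilities under $\dS(\rho,\gamma)$ as $\gamma\to\infty$. This is how all bounds above are transferred to infinite rate.

{\small
\begin{thebibliography}{HOV18}
\bibitem[A78]{A78} D.~Aldous. Stopping times and tightness. \emph{Ann. Probab.} 6 (1978).
\bibitem[BDE11]{BDE11} J.~Blath, L.~D\"oring, A.~Etheridge. On the moments and the interface of the symbiotic branching model. \emph{Ann. Probab.} 39 (2011).
\bibitem[BHO16]{BHO16} J.~Blath, M.~Hammer, M.~Ortgiese. The scaling limit of the interface of the continuous-space symbiotic branching model. \emph{Ann. Probab.} 44 (2016).
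\bibitem[BO21]{BO21} J.~Blath, M.~Ortgiese. The symbiotic branching model: duality and interfaces. In \emph{Probabilistic Structures in Evolution}, EMS Press, 2021.
\bibitem[DM12]{DM12} L.~D\"oring, L.~Mytnik. Mutually catalytic branching processes and voter processes with strength of opinion. \emph{ALEA} 9 (2012).
\bibitem[DM13]{DM13} L.~D\"oring, L.~Mytnik. Longtime behavior for mutually catalytic branching with negative correlations. arXiv:1109.6105.
\bibitem[DP98]{DP98} D.~Dawson, E.~Perkins. Long-time behavior and coexistence in a mutually catalytic branching model. \emph{Ann. Probab.} 26 (1998).
\bibitem[EF04]{EF04} A.~Etheridge, K.~Fleischmann. Compact interface property for symbiotic branching. \emph{Stochastic Process. Appl.} 114 (2004).
\bibitem[EK86]{EK86} S.~Ethier, T.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem[HO15]{HO15} M.~Hammer, M.~Ortgiese. The infinite rate symbiotic branching model: from discrete to continuous space. arXiv:1508.07826.
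\bibitem[HOV18]{HOV18} M.~Hammer, M.~Ortgiese, F.~V\"ollering. A new look at duality for the symbiotic branching model. \emph{Ann. Probab.} 46 (2018).
\bibitem[JS03]{JS03} J.~Jacod, A.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
\bibitem[K91]{K91} T.~Kurtz. Random time changes and convergence in distribution under the Meyer--Zheng conditions. \emph{Ann. Probab.} 19 (1991).
\bibitem[KM10]{KM10} A.~Klenke, L.~Mytnik. Infinite rate mutually catalytic branching. \emph{Ann. Probab.} 38 (2010).
\bibitem[KM12]{KM12} A.~Klenke, L.~Mytnik. Infinite rate mutually catalytic branching in infinitely many colonies: construction, characterization and convergence. \emph{Probab. Theory Related Fields} 154 (2012).
\bibitem[KM20]{KM20} A.~Klenke, L.~Mytnik. Infinite rate symbiotic branching on the real line: the tired frogs model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020).
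\bibitem[KO10]{KO10} A.~Klenke, M.~Oeler. A Trotter-type approach to infinite rate mutually catalytic branching. \emph{Ann. Probab.} 38 (2010).
\bibitem[M98]{M98} L.~Mytnik. Uniqueness for a mutually catalytic branching model. \emph{Probab. Theory Related Fields} 112 (1998).
\bibitem[MZ84]{MZ84} P.-A.~Meyer, W.~Zheng. Tightness criteria for laws of semimartingales. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 20 (1984).
\bibitem[T95]{T95} R.~Tribe. Large time behavior of interface solutions to the heat equation with Fisher--Wright white noise. \emph{Probab. Theory Related Fields} 102 (1995).
\end{thebibliography}}

\end{document}
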